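\documentclass[12pt]{amsart}

\usepackage[a4paper,centering,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title[On the number of $k$-neighborly reorientations]{On the number of $k$-neighborly reorientations of an oriented matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hern\'andez-Ortiz, Knauer and Montejano reduced $k$-Roudneff's conjecture, for fixed rank and $k$, to finitely many cases. We give a short proof of their theorem in which these cases need not be assumed: an oriented matroid of rank $r\ge 2k+1$ on $n\ge 2(r-k)+1$ elements has at most $2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}$ reorientations that are $k$-neighborly, and the alternating oriented matroid attains this bound. The proof is a dimension count for polynomials on the hypercube. The case $k=1$ is Roudneff's conjecture from 1991.
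\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our terminology for oriented matroids follows \cite{BVSWZ99}, but very little of the theory is needed. Let $\M=(E,\mathcal{C})$ be an \emph{oriented matroid} of rank $r$ on $E=[n]=\{1,\ldots,n\}$. Its \emph{circuits} are \emph{sign-vectors} $X\in\{+,-,0\}^E$, and we identify the signs $+$ and $-$ with the numbers $1$ and $-1$. We write $X^+$ and $X^-$ for the sets on which $X$ is positive and negative, and $\underline{X}=X^+\cup X^-$ for its \emph{support}. Our upper bound uses only two properties of the circuits:
\begin{itemize}
\item[(P1)] if $X$ is a circuit, then so is $-X$,
\item[(P2)] any $r+1$ elements of $E$ contain the support of a circuit.
\end{itemize}

Reversing the signs on a set $R\subseteq E$ in all circuits gives the \emph{reorientation} $_{-R}\M$. It is \emph{$k$-neighborly} if each of its circuits has more than $k$ positive and more than $k$ negative elements. If $n>r$, this forces $k\le\lfloor\frac{r-1}{2}\rfloor$ by (P2). Let $m(\M,k)$ be the number of sets $R$ for which $_{-R}\M$ is $k$-neighborly. The differences $o(\M,k)=m(\M,k)-m(\M,k+1)$ form the \emph{$o$-vector} of $\M$.

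\subsection{$k$-Roudneff's conjecture}
How large can $m(\M,k)$ be for given $r$ and $n$? The natural candidate for the maximum is the \emph{alternating oriented matroid} $C_r(n)$, which comes from the cyclic polytope. Its circuits are the sign-vectors with exactly $r+1$ non-zero entries whose signs alternate from left to right. Put $c_r(n,k)=m(C_r(n),k)$. Roudneff \cite{R91} determined $c_r(n,1)$ for $n\ge 2r-1$ and proposed the following. Its geometric form is recalled in the appendix.

\begin{conjecture}[Roudneff 1991]\label{conj}
If $\M$ has rank $r\ge3$ and $n\ge 2r-1$ elements, then $m(\M,1)\le c_r(n,1)$.
\end{conjecture}

Beyond the easy case $r=3$, this was proved for $r=4$ by Ram\'irez Alfons\'in \cite{R99}, for $r=5$ by computer \cite{HOKMS23}, and for Lawrence oriented matroids \cite{MR15}. An asymptotic version for realizable oriented matroids is due to B\'ar\'any, Bunting, Larman and Pach \cite{BBLP95}. Hern\'andez-Ortiz, Knauer and Montejano \cite{HKM24} extended the problem to all $k$ and all $n>r$. The extension is known as \emph{$k$-Roudneff's conjecture}.

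\begin{question}\label{quest}
Let $n>r\ge3$ and $0\le k\le\lfloor\frac{r-1}{2}\rfloor$. Does every oriented matroid $\M$ of rank $r$ on $n$ elements satisfy $m(\M,k)\le c_r(n,k)$?
\end{question}

Their main theorem reduces the question to a finite case analysis. For $k=1$ such a reduction goes back to \cite{R91}.

\begin{theorem}[{\cite[Theorem 3.16]{HKM24}}]\label{reduction}
Fix $r\ge3$ and $0\le k\le\lfloor\frac{r-1}{2}\rfloor$. Suppose that, for each $r'\le r$, all uniform oriented matroids $\M'$ of rank $r'$ on $n'=2(r'-k)+1$ elements satisfy $m(\M',k)\le c_{r'}(n',k)$. Then all oriented matroids $\M$ of rank $r$ on $n\ge2(r-k)+1$ elements satisfy $m(\M,k)\le c_r(n,k)$.
\end{theorem}

The proof in \cite{HKM24} perturbs $\M$ to a uniform oriented matroid and runs a double induction by deletion and contraction. To close the induction it needs the $o$-vector of $C_r(n)$, which is found through several pages of case analysis on the blocks of a sign-vector \cite[Theorem 3.11]{HKM24}. The hypothesis is verified there for $r=2k+1$ and, by computer, for $(r,k)=(6,2)$. Later, Hern\'andez-Ortiz and Montejano \cite{HM25} treated some families of Lawrence oriented matroids and proved the bound asymptotically as $n\to\infty$. They list Conjecture~\ref{conj} as open for $r\ge6$. We know of no other proof of Theorem~\ref{reduction} or of the formula for the $o$-vector.

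\smallskip

We show that the conclusion of Theorem~\ref{reduction} holds without its hypothesis, and that it is easier to prove this way. Namely, for $n\ge 2(r-k)+1$ we prove directly that
$$m(\M,k)\le 2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}=c_r(n,k)$$
(Theorems~\ref{upper} and~\ref{main}). The argument involves no perturbation, minors or computer search. The analysis of blocks is also unnecessary: it is easy to exhibit this many $k$-neighborly reorientations of $C_r(n)$, and the upper bound shows that there are no others. In particular, Conjecture~\ref{conj} is true in every rank. The range $r<n\le 2(r-k)$ of Question~\ref{quest} lies outside Theorem~\ref{reduction}, and we do not settle it.

\smallskip

The proof combines two known ideas. The first is the linear algebra approach to the Sauer--Shelah lemma on VC-dimension, due to Frankl and Pach \cite{FP83} and, in terms of polynomials, to Gurvits \cite{G97} and Smolensky \cite{S97}. We use it in the form given by Chang and Fang \cite[Section 3.1]{CF25}: a non-zero polynomial of low degree cannot be supported on a set of small VC-dimension. Lemma~\ref{extreme} is an instance of this. For the connection between VC-dimension and oriented matroids see \cite{GW94}. The second idea is to remove one homogeneous part of a polynomial with the adjacency operator of the hypercube, at the cost of enlarging its support by one step (Lemma~\ref{remove}). This is the mechanism behind Delsarte's bound on the covering radius of a code \cite{D73}. What we add is their combination in Proposition~\ref{key}. Both lemmas are proved below.

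\subsection{Organization of the paper}
All proofs of the results above are in Section~\ref{results}.

\smallskip

In Subsection~\ref{polynomials} we encode reorientations as vertices of the hypercube and prove the two lemmas on polynomials. In Subsection~\ref{bound} we derive the upper bound. In Subsection~\ref{alternating} we show that $C_r(n)$ attains it, which yields Theorem~\ref{reduction}, Conjecture~\ref{conj} and the $o$-vector of $C_r(n)$.

\smallskip

The appendix translates the case $k=1$ to arrangements of pseudohyperplanes.

\section{Results on the $k$-Roudneff conjecture}\label{results}

In this section $\M$ is an oriented matroid of rank $r$ on $E=[n]$, where $n>r$, and $k\ge0$ is an integer.

\subsection{Neighborliness and polynomials}\label{polynomials}
For a circuit $X$ and $T\in\{+,-\}^E$, let $S(X,T)=\{e\in E\mid X_eT_e=-\}$ be their \emph{separation}, and put
$$\N_k=\bigl\{T\in\{+,-\}^E \;\big|\; |S(X,T)|>k \text{ for every circuit } X\bigr\}.$$
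These are the $k$-neighborly topes of \cite{HKM24}. After reorienting $T^-$, the circuit $X$ has negative part $S(X,T)$ and positive part $S(-X,T)=S(X,-T)$. Hence (P1) gives
\begin{equation}\label{count}
m(\M,k)=|\N_k| \qquad\text{and}\qquad \N_k=-\N_k.
\end{equation}

Every function $g:\{+,-\}^E\to\R$ is given by a unique multilinear polynomial
$$g=\sum_{F\subseteq E}a_Fx^F,\qquad\text{where } x^F=\prod_{e\in F}x_e.$$
We call $d$ a \emph{level} of $g$ if $a_F\neq0$ for some $F$ of size $d$. We say that $g$ is \emph{supported on} $\N_k$ if it vanishes outside $\N_k$.

\begin{lemma}\label{extreme}
If $g\ne0$ is supported on $\N_k$, then its highest level is at least $n-r+k$ and its lowest level is at most $r-k$.
\end{lemma}
\begin{proof}
Let $F$ be a largest set with $a_F\neq0$, and suppose that $|F|<n-r+k$. Then $|E\setminus F|\ge r+1-k$, so some set of $r+1$ elements meets $F$ in at most $k$ elements. By (P2) there is a circuit $X$ with $|\underline{X}\cap F|\le k$.

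Substitute $x_e=X_e$ in $g$ for all $e\in\underline{X}\setminus F$. Every $T$ with these entries has $S(X,T)\subseteq\underline{X}\cap F$ and thus lies outside $\N_k$. So the substitution gives the zero polynomial. But the coefficient of $x^F$ is still $a_F$, since no variable of $x^F$ was substituted and $a_{F'}=0$ for all $F'\supsetneq F$. This contradiction proves the first claim.

For the second, apply the first to the function $x^Eg=\sum_F a_Fx^{E\setminus F}$, which has the same zeros as $g$.
\end{proof}

\begin{lemma}\label{remove}
Let $g$ be supported on $\N_k$, where $k\ge1$, and let $d$ be a level of $g$. Then there is a function supported on $\N_{k-1}$ whose levels are exactly the levels of $g$ other than $d$.
\end{lemma}
\begin{proof}
Let $_{-e}T$ be obtained from $T$ by reversing the entry $e$, and define
$$h(T)=\sum_{e\in E}g({}_{-e}T)-(n-2d)\,g(T).$$
If $h(T)\neq0$, then $T$ differs from a member of $\N_k$ in at most one entry. Reversing one entry changes each $|S(X,T)|$ by at most one, so $T\in\N_{k-1}$.

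Reversing $x_e$ changes the sign of $x^F$ if and only if $e\in F$. Thus summing over $e$ multiplies $x^F$ by $n-2|F|$, and $h=\sum_F2(d-|F|)\,a_Fx^F$ has the required levels.
\end{proof}

\subsection{The upper bound on $m(\M,k)$}\label{bound}
For functions whose levels all have the parity of $r-1$, the two lemmas together improve the bound $r-k$ of Lemma~\ref{extreme}.

\begin{proposition}\label{key}
Let $n\ge2(r-k)+1$ and let $g\neq0$ be supported on $\N_k$. If all levels of $g$ are congruent to $r-1$ modulo $2$, then the lowest one is at most $r-1-2k$.
\end{proposition}
\begin{proof}
Let $d_0<\dots<d_t$ be the levels of $g$. Consecutive ones differ by at least $2$. Put $j=\min\{k,t\}$ and apply Lemma~\ref{remove} $j$ times to $g$, removing either its $j$ lowest or its $j$ highest levels. Both resulting functions are non-zero and supported on $\N_{k-j}$, so Lemma~\ref{extreme} gives
$$d_j\le r-k+j\qquad\text{and}\qquad d_{t-j}\ge n-r+k-j>r-k-j.$$
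If $j=t$, then subtracting gives $d_t-d_0<2t$, which is impossible. Hence $j=k$ and $d_k\le r$. By parity $d_k\le r-1$, and so $d_0\le d_k-2k\le r-1-2k$.
\end{proof}

\begin{theorem}\label{upper}
If $0\le k\le\lfloor\frac{r-1}{2}\rfloor$ and $n\ge2(r-k)+1$, then
$$m(\M,k)\le2\sum_{i=k}^{\lfloor\frac{r-1}{2}\rfloor}\binom{n}{r-1-2i}=2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}.$$
\end{theorem}
\begin{proof}
Let $V$ be the vector space of functions $g$ that are supported on $\N_k$ and satisfy $g(-T)=(-1)^{r-1}g(T)$ for all $T$. One value can be chosen freely on each pair $\{T,-T\}\subseteq\N_k$, so $\dim V=\frac12m(\M,k)$ by \eqref{count}.

Reversing all variables multiplies $x^F$ by $(-1)^{|F|}$, so all levels of a function in $V$ are congruent to $r-1$ modulo $2$. By Proposition~\ref{key}, the linear map that sends $g\in V$ to its coefficients $a_F$ with $|F|\in\{r-1-2k,\,r-3-2k,\ldots\}$ is injective. This proves the inequality. The equality is Pascal's rule applied to each term.
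\end{proof}

\subsection{The alternating oriented matroid and its $o$-vector}\label{alternating}
It remains to see that $C_r(n)$ attains the bound. The following easy inequality appears in \cite{R91} for $k=1$, and is implicit in \cite[Lemma 3.5]{HKM24} for general $k$. A \emph{sign change} of $T\in\{+,-\}^n$ is an index $e<n$ with $T_e\neq T_{e+1}$.

\begin{lemma}\label{lower}
For $\M=C_r(n)$, every $T\in\{+,-\}^n$ with at most $r-1-2k$ sign changes lies in $\N_k$. Hence $c_r(n,k)\ge2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}$.
\end{lemma}
\begin{proof}
Let $X$ be a circuit. Reversing the entries of $T$ in $S(X,T)$ gives a sign-vector that alternates on the $r+1$ elements of $\underline{X}$, and so has at least $r$ sign changes. Each reversal creates at most two sign changes, whence $|S(X,T)|>k$. Finally, exactly $2\binom{n-1}{i}$ members of $\{+,-\}^n$ have $i$ sign changes.
\end{proof}

\begin{theorem}\label{main}
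Let $0\le k\le\lfloor\frac{r-1}{2}\rfloor$ and $n\ge2(r-k)+1$. Every oriented matroid $\M$ of rank $r$ on $n$ elements satisfies
$$m(\M,k)\le c_r(n,k)=2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}.$$
In particular, Theorem~\ref{reduction} and Conjecture~\ref{conj} hold.
\end{theorem}
\begin{proof}
The assumptions imply $n>r$. Theorem~\ref{upper} for $C_r(n)$ and Lemma~\ref{lower} give the equality, and Theorem~\ref{upper} for $\M$ then gives the inequality. This is the conclusion of Theorem~\ref{reduction}, and for $k=1$ it is Conjecture~\ref{conj}.
\end{proof}

The formula on which the original proof rests, \cite[Theorem 3.11]{HKM24}, now follows.

\begin{corollary}\label{ovector}
Let $0\le k\le i\le\lfloor\frac{r-1}{2}\rfloor$ and $n\ge2(r-k)+1$. Then $o(C_r(n),i)=2\binom{n}{r-1-2i}$.
\end{corollary}
\begin{proof}
For every $\ell\ge k$ we have $c_r(n,\ell)=2\sum_{j=\ell}^{\lfloor (r-1)/2\rfloor}\binom{n}{r-1-2j}$. Indeed, this follows from Theorems~\ref{upper} and~\ref{main} if $\ell\le\lfloor\frac{r-1}{2}\rfloor$, and otherwise both sides are zero. Subtract the case $\ell=i+1$ from the case $\ell=i$.
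\end{proof}

Taking $k=\lfloor\frac{r-1}{2}\rfloor$ in Theorem~\ref{main} gives the next statement. Part (a) is \cite[Corollary 3.17]{HKM24}, and the case $r=6$ of part (b) is the computer-assisted \cite[Theorem 4.4]{HKM24}.

\begin{corollary}\label{maxk}
Let $\M$ be an oriented matroid of rank $r$ on $n$ elements.
\begin{itemize}
\item[(a)] If $r=2k+1$ and $n\ge r+2$, then $m(\M,k)\le c_r(n,k)=2$.
\item[(b)] If $r=2k+2$ and $n\ge r+3$, then $m(\M,k)\le c_r(n,k)=2n$.
\end{itemize}
\end{corollary}

\begin{remark}
For $1\le k\le\lfloor\frac{r-1}{2}\rfloor$, the bound of Theorem~\ref{upper} fails for $C_r(n)$ when $n=2(r-k)$, as was observed in \cite{HKM24} in special cases. Split $[n]$ into the $r-k$ pairs $\{2i-1,2i\}$ and let $T=(+,+,-,-,+,+,\ldots)$. The support of a circuit $X$ contains at least $(r+1)-(r-k)=k+1$ of these pairs, and each of them contributes one element to $S(X,T)$. So $T\in\N_k$. Since $T$ has $r-1-k$ sign changes, it is not among the sign-vectors counted in Lemma~\ref{lower}.
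\end{remark}

\section*{Appendix}

\subsection*{Roudneff's conjecture}
Roudneff worked with arrangements of $n$ pseudohyperplanes in the real projective space $\p^d$ that have no common point. A $d$-dimensional cell is \emph{complete} if it has a facet on each of the $n$ pseudohyperplanes.

By the Topological Representation Theorem \cite{FL78}, such an arrangement determines, up to reorientation, an oriented matroid $\M$ of rank $d+1$ on $n$ elements. The $d$-dimensional cells correspond to the pairs $\{T,-T\}$ of topes, that is, of members of $\N_0$. The cell of $T$ has a facet on the pseudohyperplane $e$ exactly when $_{-e}T$ is also a tope, see \cite[Chapters 4 and 5]{BVSWZ99}. Now $T$ and all $_{-e}T$ lie in $\N_0$ if and only if $T\in\N_1$. Hence there are $\frac12m(\M,1)$ complete cells, and Theorem~\ref{main} with $r=d+1$ and $k=1$ gives \cite[Conjecture 2.2]{R91}.

\begin{corollary*}
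If $d\ge2$ and $n\ge2d+1$, then the number of complete cells in an arrangement of $n$ pseudohyperplanes in $\p^d$ is at most $\sum_{i=0}^{d-2}\binom{n-1}{i}$.
\end{corollary*}

\end{document}
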